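\documentclass[10pt]{article}
\usepackage[hmargin=0.9in,vmargin=0.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\operatorname{ind}}

\title{A short construction of non-admissible irreducible representations of $\GL_2(F)$ for totally ramified $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that $\GL_2(F)$ has a non-admissible smooth irreducible representation over $\Fpbar$ when $p\geq5$ and $F\neq\Qp$ is a finite totally ramified extension of $\Qp$. Using a Wronskian over the dual numbers, we define by generators and relations a nonzero cyclic representation with no nonzero admissible quotient. The proof also applies to $F=\Fp(\!(\varpi)\!)$ and to every coefficient field of characteristic $p$.
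\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field of residue characteristic $p$. Recall that a smooth representation of $\GL_2(F)$ is admissible when each compact open subgroup fixes only a finite-dimensional subspace. Over $\Fpbar$, irreducibility implies admissibility if $F=\Qp$, by work of Barthel--Livn\'e, Breuil and Berger~\cite{BL94,Bre03,Ber12}.

The first counterexamples for other fields are due to Le~\cite{Le19} and Ghate--Sheth~\cite{GS20}, who considered unramified extensions of $\Qp$. For $p>3$, Ghate, Le, and Sheth~\cite{GLS23} found counterexamples whenever the residue field is larger than $\Fp$. Residue field $\Fp$ was reached recently by Huang~\cite{Hua26}, for $p\geq5$ in characteristic zero, and independently by Le and Singh~\cite{LS26}, for $p\geq7$ in either characteristic.

We give an elementary proof of the following statement, which contains~\cite[Theorem~1.1]{Hua26} as the case $\operatorname{char}F=0$, $E=\Fpbar$.

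\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $p\geq5$, and that $F$ is either a finite totally ramified extension of $\Qp$ of degree greater than one, or $\Fp(\!(\varpi)\!)$. Over any field $E$ of characteristic $p$, the group $\GL_2(F)$ has a smooth irreducible representation that is not admissible.
\end{theorem}

A nonzero cyclic representation always has an irreducible quotient. It therefore suffices to construct a representation containing an infinite-dimensional space of vectors, all fixed by one compact open subgroup, such that every nonzero vector of this space generates the whole representation. Section~\ref{sec:local} finds the relations that we impose on a compact induction. Section~\ref{sec:realization} shows that the generators survive these relations, and Section~\ref{sec:irreducibility} chooses the parameters and concludes. The only results we quote are the irreducibility and distinctness of the Serre weights and the description of the Bruhat--Tits tree.

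\paragraph{Related work.}
The closest earlier work is~\cite{LS26}. For $3\leq r\leq p-2$, the module $R_\sigma$ of Proposition~\ref{prop:local} is the radical of the diamond module of~\cite[Proposition~2.1]{LS26}, which is credited there to Le, Le Hung, and Wu. The extra weight in this module goes back to Schein's study of universal supersingular representations~\cite{Sch11,Sch14}. Our passage between three consecutive pairs of weights also appears in~\cite[\S3]{LS26}. Coupling infinitely many copies of the weights by shift operators is Le's idea~\cite{Le19}, used in all the constructions above. Lemma~\ref{lem:tree} is a variant of the standard fact that an injective diagram embeds in the homology of its coefficient system; for that theory see~\cite{Pa04}.

There are two simplifications. First, the single identity~\eqref{eq:wronskian} replaces the $\operatorname{Ext}$ computation of~\cite{LS26} and the explicit modules and $\Pi$-matrices of~\cite{Hua26}. It needs no genericity assumption, which is why $p=5$ is allowed; the field $\mathbb F_5(\!(\varpi)\!)$ is covered by neither paper. Second, we obtain the irreducible representation as an arbitrary irreducible quotient. We thus need no injective envelopes, no control of socles, and no irreducibility theorem for a diagram.

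\paragraph{AI Statement.}
The argument and the text of this paper were produced by Claude (Anthropic).

\section{Notation and conventions}\label{sec:notation}

Fix $p$, $F$ and $E$ as in Theorem~\ref{thm:main}. Representations and tensor products are over $E$. Let $\OF$ be the ring of integers of $F$ and $\varpi$ a uniformizer, and denote reduction modulo $\varpi$ by a bar. The residue field is $\Fp$ and $p\in\varpi^2\OF$, so
\begin{equation}\label{eq:dual}
\OF/\varpi^2=\Fp[\varepsilon],\qquad \varepsilon=\varpi\bmod\varpi^2,\quad\varepsilon^2=0.
\end{equation}

We work with the group $G=\GL_2(F)/\varpi^{\mathbb Z}$, and regard $K=\GL_2(\OF)$ as a subgroup of it. Let $K_1\subset K$ be the kernel of reduction, and $I\subset K$ the subgroup of matrices with upper triangular reduction. The element $\Pi=\left(\begin{smallmatrix}0&1\\\varpi&0\end{smallmatrix}\right)$ satisfies $\Pi^2=1$ in $G$, and
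\begin{equation}\label{eq:conjugation}
\Pi^{-1}\begin{pmatrix}a&b\\\varpi c&d\end{pmatrix}\Pi=\begin{pmatrix}d&c\\\varpi b&a\end{pmatrix}.
\end{equation}
The set $G/K$ is the vertex set of a tree, in which the neighbors of $gK$ are the $p+1$ distinct vertices $gk\Pi K$ with $k\in K/I$~\cite[Chapter~II, \S1]{Ser03}. Write $o$ for the vertex $K$, and $|u|$ for the distance from $o$ to a vertex $u$. For a smooth $K$-representation $W$, put
\[
\ind W=E[G]\otimes_{E[K]}W=\bigoplus_{gK\in G/K}gW,
\qquad
S(W)=\bigoplus_{k\in K/I}k\Pi W\subset\ind W.
\]
Thus $\ind W$ is a smooth $G$-representation, $W$ is its component at $o$, and $S(W)$ is the sum of its components at the neighbors of $o$. As a $K$-representation, $S(W)$ is induced from the $I$-representation $\Pi W$.

For $0\leq r\leq p-1$ and $m\in\mathbb Z/(p-1)$, the Serre weight $\sigma_{r,m}$ is the space of homogeneous polynomials $z(x,y)$ of degree $r$, with $K$-action
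\[
(k\cdot z)(x,y)=\det(\bar k)^m\,z\bigl((x,y)\bar k\bigr).
\]
These representations are absolutely irreducible and pairwise nonisomorphic~\cite[\S1]{BL94}. For $\sigma=\sigma_{r,m}$, set
\[
v_\sigma=x^r,\qquad \sigma'=\sigma_{p-1-r,\,m+r},\qquad \sigma^-=\sigma_{r-2,\,m+1},
\]
with the convention that $\sigma^-=0$ if $r\leq1$. Then $\sigma''=\sigma$. Also $\sigma'\not\cong\sigma$, since $r=(p-1)/2$ is not divisible by $p-1$.

\section{The local construction}\label{sec:local}

Throughout this section $\sigma=\sigma_{r,m}$ is any Serre weight.

\subsection{A function model for \texorpdfstring{$S(\sigma)$}{S(sigma)}}

Let $\Xi$ be the set of row vectors
\[
\xi=(x+\varepsilon x_1,\ y+\varepsilon y_1),\qquad x,y,x_1,y_1\in\Fp,\quad(x,y)\neq(0,0).
\]
By~\eqref{eq:dual}, $K$ acts on $\Xi$ by right multiplication. Let $\mathcal F$ be the space of functions $\Xi\to E$, with action $(k\cdot f)(\xi)=\det(\bar k)^mf(\xi k)$. Put $\Xi_0=\{x=0\}$. The $p+1$ sets $\Xi_0k^{-1}$, for $k\in K/I$, partition $\Xi$ according to the line spanned by $(x,y)$.

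We will use repeatedly that a homogeneous polynomial $z$ of degree at most $p-1$ is zero if $z(1,c)=0$ for all $c\in\Fp$. In particular, evaluation at $(x,y)$ makes $\sigma$ a subrepresentation of $\mathcal F$.

\begin{lemma}\label{lem:model}
There is a $K$-equivariant embedding $S(\sigma)\hookrightarrow\mathcal F$ that sends $\Pi z$, for $z\in\sigma$, to the function equal to $z(y,x_1)$ on $\Xi_0$ and to zero elsewhere.
\end{lemma}

\begin{proof}
On $\Xi_0$, right multiplication by $\left(\begin{smallmatrix}a&b\\\varpi c&d\end{smallmatrix}\right)\in I$ replaces $(y,x_1)$ by
\[
(\bar dy,\ \bar cy+\bar ax_1)=(y,x_1)\begin{pmatrix}\bar d&\bar c\\0&\bar a\end{pmatrix}.
\]
By~\eqref{eq:conjugation}, the stated map $\Pi\sigma\to\mathcal F$ is therefore $I$-equivariant, so it extends to $S(\sigma)$. It is injective on $\Pi\sigma$, and the images of the summands $k\Pi\sigma$ are supported on the disjoint sets $\Xi_0k^{-1}$. Hence the extension is injective.
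\end{proof}

We identify $S(\sigma)$ with its image in $\mathcal F$.

\subsection{The Wronskian}

Write $\xi=\xi_0+\varepsilon\xi_1$ with $\xi_0=(x,y)$ and $\xi_1=(x_1,y_1)$, and define
\[
w(\xi)=\det(\xi_0,\xi_1)=xy_1-x_1y.
\]
If $k\in K$ reduces to $\bar k+\varepsilon k_1$ modulo $\varpi^2$, then $\xi k=\xi_0\bar k+\varepsilon(\xi_1\bar k+\xi_0k_1)$. Consequently
\begin{equation}\label{eq:wronskian}
w(\xi k)=\det(\bar k)\,w(\xi)+q_k(x,y),
\end{equation}
where $q_k(x,y)=\det(\xi_0\bar k,\xi_0k_1)$ is a quadratic form in $x,y$.

\begin{proposition}\label{prop:local}
There are a $K$-subrepresentation $R_\sigma\subset S(\sigma)$ and a $K$-equivariant surjection
\[
(\alpha,\beta):R_\sigma\longrightarrow\sigma'\oplus\sigma^-
\]
such that $R_\sigma\cap\Pi\sigma=E\,\Pi v_\sigma$ and $(\alpha,\beta)(\Pi v_\sigma)=(v_{\sigma'},0)$.
\end{proposition}

\begin{proof}
Let $P\subset\mathcal F$ consist of the functions $f$ that depend only on $(x,y)$ and satisfy $f(cx,cy)=c^rf(x,y)$ for $c\in\Fp^\times$. It contains $\sigma$. The function $\Pi v_\sigma$ is $y^r$ on $\Xi_0$ and zero elsewhere, so its translates by representatives of $K/I$ form a basis of $P$. The group $I$ acts on both $\Pi v_\sigma$ and $v_{\sigma'}$ through the character $\bar d^{\,r}(\bar a\bar d)^m$. Frobenius reciprocity gives a $K$-map $\alpha_0:P\to\sigma'$ with $\alpha_0(\Pi v_\sigma)=v_{\sigma'}$. Since $\sigma$ and $\sigma'$ are irreducible and nonisomorphic, $\alpha_0$ is surjective and $\alpha_0(\sigma)=0$.

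Define
\[
R_\sigma=\{f+wh:\ f\in P,\ h\in\sigma^-\}\subset\mathcal F.
\]
For fixed $(x,y)\neq(0,0)$, the function $w$ takes every value in $\Fp$. So if $f+wh$ vanishes outside $\Xi_0$, then so do $f$ and $h$, whence $h=0$ and $f\in E\,\Pi v_\sigma$. This proves $R_\sigma\cap\Pi\sigma=E\,\Pi v_\sigma$. It also shows that $f+wh$ determines $f$ and $h$, so that we may define a linear surjection by
\[
(\alpha,\beta)(f+wh)=(\alpha_0(f),h).
\]
By~\eqref{eq:wronskian},
\[
k\cdot(f+wh)=\bigl(k\cdot f+\det(\bar k)^{-1}q_k\,(k\cdot h)\bigr)+w\,(k\cdot h),
\]
where $k\cdot h$ denotes the action on $\sigma^-$. The product $q_k\,(k\cdot h)$ is a homogeneous polynomial of degree $r$, so it lies in $\sigma\subset\ker\alpha_0$. Thus $R_\sigma$ is $K$-stable and $(\alpha,\beta)$ is $K$-equivariant.

Finally, $w=-x_1y$ on $\Xi_0$. The restriction of $f+wh$ to $\Xi_0$, extended by zero, is therefore $\Pi z$ with
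\[
z=f(0,1)\,x^r-h(0,1)\,x^{r-1}y\in\sigma,
\]
the second term being absent if $r\leq1$. Since $R_\sigma$ is $K$-stable, the restriction of any of its elements to $\Xi_0k^{-1}$ lies in $k\Pi\sigma$. Hence $R_\sigma\subset S(\sigma)$.
\end{proof}

\section{From relations to smooth representations}\label{sec:realization}

\subsection{Relations on the tree}

\begin{lemma}\label{lem:tree}
Let $W$ be a smooth $K$-representation, $R\subset S(W)$ a $K$-subrepresentation, and $\varphi:R\to W$ a $K$-equivariant map. Assume that
\begin{equation}\label{eq:symmetry}
\text{if }z\in W\text{ and }\Pi z\in R,\text{ then }z'=\varphi(\Pi z)\text{ satisfies }\Pi z'\in R\text{ and }\varphi(\Pi z')=z.
\end{equation}
Let $N\subset\ind W$ be the $G$-subrepresentation generated by all $\rho-\varphi(\rho)$ with $\rho\in R$. Then $W\cap N=0$.
\end{lemma}

\begin{proof}
For a vertex $u=gK$, the space $N_u=\{g(\rho-\varphi(\rho)):\rho\in R\}$ depends only on $u$. Its elements are supported on $u$ and the neighbors of $u$, and $N=\sum_uN_u$.

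Suppose that $W\cap N$ contains a nonzero vector. Write it as a finite sum $\sum_un_u$ with $n_u\in N_u$, in such a way that $\sum_{n_u\neq0}|u|$ is as small as possible. Choose $u$ with $n_u\neq0$ and $|u|$ maximal. We have $u\neq o$, because $\rho-\varphi(\rho)\in W$ forces $\rho=0$. Write $u=gK$, with $g$ chosen so that $g\Pi K$ is the neighbor of $u$ closer to $o$.

Any other neighbor of $u$ is at distance $|u|+1$ from $o$, and $u$ is the only vertex at distance at most $|u|$ from $o$ that is adjacent to it. Only $n_u$ can contribute to the sum at such a neighbor, so $n_u$ vanishes there. It follows that $n_u=g(\Pi z-z')$, where $z\in W$, $\Pi z\in R$ and $z'=\varphi(\Pi z)$. By~\eqref{eq:symmetry} and $\Pi^2=1$,
\[
n_u=-g\Pi\bigl(\Pi z'-\varphi(\Pi z')\bigr)\in N_{g\Pi K}.
\]
Absorbing $n_u$ into $n_{g\Pi K}$ contradicts minimality.
\end{proof}

\subsection{Coupling the weights}

Put $n=(p-1)/2$. For $0\leq j\leq n$ let $\tau_j=\sigma_{2j,-j}$, so that $\tau_j'=\sigma_{p-1-2j,\,j}$, and let $\Sigma$ be the set of all the weights $\tau_j$ and $\tau_j'$. These are pairwise distinct, and
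\begin{equation}\label{eq:chain}
\tau_j^-=\tau_{j-1},\qquad(\tau_{j-1}')^-=\tau_j'\qquad(1\leq j\leq n),
\end{equation}
while $\tau_0^-=(\tau_n')^-=0$.

\begin{proposition}\label{prop:realization}
Let $X$ be a vector space and $(A_\sigma)_{\sigma\in\Sigma}$ any family of endomorphisms of $X$. There is a smooth $G$-representation $V$ which contains the $K$-representation $W=\bigoplus_{\sigma\in\Sigma}\sigma\otimes X$, is generated by it, and has the following property. For every $G$-subrepresentation $U\subset V$, every $\sigma\in\Sigma$ and every $\lambda\in X$,
\begin{equation}\label{eq:propagation}
\sigma\otimes\lambda\subset U\quad\Longrightarrow\quad\sigma'\otimes\lambda\subset U\ \text{ and }\ \sigma^-\otimes A_\sigma\lambda\subset U.
\end{equation}
\end{proposition}

\begin{proof}
Inside $S(W)=\bigoplus_\sigma S(\sigma)\otimes X$, take $R=\bigoplus_\sigma R_\sigma\otimes X$, and define $\varphi:R\to W$ by
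\[
\varphi(\rho\otimes\lambda)=\alpha(\rho)\otimes\lambda+\beta(\rho)\otimes A_\sigma\lambda\qquad(\rho\in R_\sigma,\ \lambda\in X).
\]
By Proposition~\ref{prop:local}, $R\cap\Pi W=\bigoplus_\sigma\Pi v_\sigma\otimes X$ and $\varphi(\Pi v_\sigma\otimes\lambda)=v_{\sigma'}\otimes\lambda$. As $\sigma''=\sigma$, condition~\eqref{eq:symmetry} holds. By Lemma~\ref{lem:tree}, $W$ embeds in $V=(\ind W)/N$, and it generates $V$.

If $U$ contains $\sigma\otimes\lambda$, then it contains the image of $S(\sigma)\otimes\lambda$, which is spanned by $G$-translates of $\sigma\otimes\lambda$. For $\rho\in R_\sigma$, the image of $\rho\otimes\lambda$ in $V$ is $\varphi(\rho\otimes\lambda)$. The surjectivity of $(\alpha,\beta)$ now gives~\eqref{eq:propagation}.
\end{proof}

\section{Irreducibility and non-admissibility}\label{sec:irreducibility}

Take $X=E[t]$, with the two shifts
\[
A\lambda=t\lambda,\qquad B\lambda=\frac{\lambda-\lambda(0)}{t}.
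\]
The only subspaces of $X$ stable under both are $0$ and $X$: a power of $B$ takes any nonzero polynomial to a nonzero constant, and $A$ then produces all monomials. Since $p\geq5$, we have $n\geq2$, so we may set
\[
A_{\tau_1}=B,\qquad A_{\tau_2}=A,\qquad A_\sigma=\mathrm{Id}\quad\text{for all other }\sigma\in\Sigma.
\]
Let $V$ be the representation given by Proposition~\ref{prop:realization}, and put $v=v_{\tau_1}$.

\begin{proposition}\label{prop:generation}
For every nonzero $\lambda\in X$, the vector $v\otimes\lambda$ generates $V$.
\end{proposition}

\begin{proof}
Let $U$ be the $G$-subrepresentation that it generates, and put $X_j=\{\mu\in X:\tau_j\otimes\mu\subset U\}$. Since $\tau_1$ is irreducible, $\lambda\in X_1$. By~\eqref{eq:propagation}, we also have $X_j=\{\mu\in X:\tau_j'\otimes\mu\subset U\}$. In view of~\eqref{eq:chain}, applying~\eqref{eq:propagation} to the weights $\tau_j'$, to $\tau_1$ and to $\tau_2$ gives, respectively,
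\[
X_0\subset X_1\subset\dots\subset X_n,\qquad BX_1\subset X_0,\qquad AX_2\subset X_1.
\]
Thus the nonzero subspace $X_1$ is stable under $A$ and $B$, and so $X_1=X$. Then $X_j=X$ for $j\geq1$, and $X_0\supset BX=X$. Hence $U$ contains $W$, and $U=V$.
\end{proof}

\begin{corollary}\label{cor:non-admissible}
No nonzero quotient of $V$ is admissible.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:generation}, a proper subrepresentation of $V$ meets $v\otimes X$ trivially. So $v\otimes X$ embeds in every nonzero quotient. It is infinite-dimensional and fixed by the compact open subgroup $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The representation $V$ is nonzero because it contains $W$, and it is generated by $v\otimes1$. By Zorn's lemma it has a maximal proper subrepresentation. The quotient, inflated to $\GL_2(F)$, is smooth and irreducible, and it is non-admissible by Corollary~\ref{cor:non-admissible}.
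\end{proof}

\begin{remark}
The hypothesis $F\neq\Qp$ enters only through~\eqref{eq:dual}, which makes the Wronskian available, and the hypothesis $p\geq5$ provides the weight $\tau_2$. The argument does not determine the $K$-socle of the irreducible quotient, as~\cite{Hua26} does for its examples, nor its endomorphism algebra, which is prescribed in~\cite{LS26}.
\end{remark}

\end{document}
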